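\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\T{\mathbb T}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Truncated fluid equations in infinite volume]{The truncated Euler and Navier--Stokes equations\\ in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
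We consider the three-dimensional Euler and Navier--Stokes equations with a sharp Fourier cutoff and statistically homogeneous Gaussian data. We prove that the solutions in periodic boxes of side $L$ converge, at the rate $L^{-1/2+o(1)}$, to a unique homogeneous solution on $\R^3$. For the absolute equilibria of Lee and Kraichnan, with or without viscosity and thermal noise, this holds for all times. For general spectra it holds up to a positive time, which tends to infinity as the spectrum approaches equilibrium. The main step is a tail estimate, uniform in $L$, that does not use an invariant measure. As an application, we show that the Liouville operator of the infinite inviscid fluid is essentially skew-adjoint on polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\zeta$ be an $\R^3$-valued white noise on $\R^3$, and let $W$ be an independent cylindrical Wiener process on $L^2(\R^3;\R^3)$. Denote by $\Pi$ the Fourier multiplier with symbol $(I-k\otimes k/|k|^2)\mathbf 1_{\{0<|k|\le1\}}$. Given a viscosity $\nu\ge0$ and multipliers $A=\Pi A$ and $\Gamma=\Pi\Gamma$, we study
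\begin{equation}\label{e:main}
du=\big(\nu\Delta u+B(u,u)\big)dt+\Gamma\,dW,\qquad u(0)=A\zeta,
\end{equation}
where $B(u,v):=-\Pi\dv(u\otimes v)=-\Pi\sum_j\partial_j(u_jv)$. For $\nu=0$ and $\Gamma=0$ this is the Galerkin-truncated Euler equation. In a periodic box, \eqref{e:main} is a finite system of ordinary or stochastic differential equations. We ask whether it has a limit when the box grows and the cutoff stays fixed, and whether this limit is determined by the data.

\subsection{Motivations and difficulties}
The question comes from two directions.

(a) The statistical theory of turbulence is formulated for homogeneous fields on $\R^3$, while spectral simulations solve \eqref{e:main} in a box. Vishik--Fursikov \cite{VF} constructed homogeneous statistical solutions of the Navier--Stokes equations as subsequential limits of periodic Galerkin approximations. Such compactness arguments give neither uniqueness nor convergence of the whole sequence, even at a fixed cutoff.

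(b) Lee \cite{Lee} and Kraichnan \cite{Kr} found Gaussian invariant measures for the periodic truncated Euler equation, the \emph{absolute equilibria}; see \cite{CBDB} for their role in simulations. With viscosity and the matching noise, one obtains the Landau--Lifshitz--Navier--Stokes equations with a cutoff \cite{FNS,BGME}. Their time correlations are meant to be taken in infinite volume. For related regularized equations, stationary solutions on the plane were constructed in \cite{CK}, and a weak uniqueness theory based on dissipation and a Gaussian invariant measure is developed in \cite{GP,GPP}. For inviscid fluids, equilibrium weak solutions on the two-dimensional torus and the uniqueness problem for their Liouville operator are studied in \cite{AC,AFe}. We know of no earlier uniqueness or convergence theorem for \eqref{e:main} on $\R^3$ without viscosity, or out of equilibrium.

There are two difficulties. First, $u(0)$ is almost surely unbounded, so Picard iteration gives no positive lifespan. In equilibrium one can bound the solution at later times by invariance, as in \cite{LLL,Bou}. Out of equilibrium the usual substitute is a local energy estimate \cite{FD}, which does not close in three dimensions: a ball of radius $R$ holds enough energy to produce a velocity of order $R^{3/2}$. Second, the kernel of $\Pi$ decays only like $|x|^{-2}$ and is not integrable, so the finite propagation arguments used for lattices are unavailable. The theory of flows on Gaussian spaces \cite{AFi} does not apply either, because $B(u,u)$ is not in the Cameron--Martin space.

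We deal with the first difficulty by a bootstrap on the tail of $u(t,0)$. By Gaussian isoperimetry, outside an event of probability $e^{-\lambda^2/2}$ the data lie within $L^2$-distance $\lambda$ of typical data. A weighted energy estimate shows that the growth rate of this perturbation is governed by the \emph{typical} solution on a ball of radius $\lambda^4$. Under the bootstrap hypothesis that rate is $O((\log\lambda)^{3/4})$, so the perturbation stays of size $\lambda^{1+o(1)}$. This improves the hypothesis. For the second difficulty, we compare boxes of comparable size through a Hilbert--Schmidt commutator estimate, and average over the position of the smaller box. The resulting errors are summable over dyadic sizes.

Several ingredients are borrowed. The stability estimate is Yudovich's argument \cite{Y}. Deducing tails from the response to Cameron--Martin shifts follows \cite{FO}, time-dependent weights are used as in \cite{HL}, and Lemma~\ref{l:off} is a periodic form of an estimate from \cite{AH}. Summing differences of localized solutions, with tail bounds outweighing the stability constants, appears in \cite{Bou} and, for backward stochastic differential equations, in \cite{SZZ}.

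Two limitations should be stated. The cutoff is never removed, and far from equilibrium our result is local in time.

\subsection{A summary of results and applications}
Theorems~\ref{t:ex} and~\ref{t:un} give convergence of the periodic solutions and uniqueness of the limit. There are two applications.

$(i)$ All space-time correlation functions have a thermodynamic limit, with a polynomial rate (Section~\ref{s:corr}).

$(ii)$ In absolute equilibrium, the truncated Euler equation on $\R^3$ defines a measure-preserving flow. Its Liouville operator is essentially skew-adjoint on polynomials, and uniqueness extends to solutions that are not homogeneous (Section~\ref{s:liou}).

Section~\ref{s:main} contains the proofs of the main results. Two estimates on discontinuous multipliers are proved in Appendix~\ref{s:app}.

\subsection{Notations}
\begin{itemize}
\item \emph{Constants.} We write $f\lesssim g$ for $f\le Cg$. Constants may depend on the time $T$, the bound $b$ below and the displayed exponents, but never on the box. The letter $\kappa$ denotes an arbitrarily small positive number, which may change from line to line.

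\item \emph{Boxes.} $Q_L(y)$ is the cube with centre $y$ and side $L\ge10$, identified with the torus $\T_L$. On $\T_L$, $|x|$ is the distance to $0$, $\|\cdot\|$ is the $L^2$ norm, and $V_L:=\Pi L^2(\T_L)$.

\item \emph{Multipliers.} A matrix symbol $m$ with $m(-k)=\overline{m(k)}$ is \emph{admissible with bound $b$} if it vanishes outside $\{0<|k|\le1\}$, is $C^1$ on this set, and satisfies $|m|+|k||\nabla m|\le b$ there. Examples are $\Pi$, $\Delta\Pi$ and $\Pi\dv$. The last has operator norm at most $1$. A field $f$ with spectrum in the unit ball equals its convolution with a fixed Schwartz function, so
\begin{equation}\label{e:band}
\sup_{|x-x_0|\le1}|f(x)|\lesssim\int_{\R^3}(1+|y-x_0|)^{-10}|f(y)|\,dy .
\end{equation}

\item \emph{Homogeneous fields.} A family of random fields is \emph{homogeneous} if its joint law is invariant under spatial translations. Bounded multipliers act on square-integrable homogeneous fields through the spectral representation. In particular, $\Pi$ is an orthogonal projection for the inner product $\E[f(0)\cdot g(0)]$. We put $\nn{f}_p^p:=\E|f(0)|^p$ for homogeneous fields, and $\nn f_p^p:=L^{-3}\E\int_{\T_L}|f|^p$ for arbitrary random fields on $\T_L$.

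\item \emph{Gaussian inequalities.} Let $\mathbb B$ be the unit ball of the Cameron--Martin space and $D$ the Malliavin derivative. Borell's inequality \cite{Bor} states that if $\PP(\mathcal E)\ge\frac12$, then $\PP(\mathcal E+\lambda\mathbb B)\ge1-e^{-\lambda^2/2}$. The Poincar\'e inequality \cite{Pi} states that $\|F-\E F\|_{L^p(\Omega)}\le C_p\big\|\,\|DF\|\,\big\|_{L^p(\Omega)}$ for $2\le p<\infty$.
\end{itemize}

\section{The equation with homogeneous Gaussian data}\label{s:main}

\noindent\textbf{Assumption (A0).} \emph{The multipliers $A=\Pi A$ and $\Gamma=\Pi\Gamma$ are admissible with bound $b$, and $0\le\nu\le b$.}

\medskip
For a cube $Q$, let $u^Q$ be the periodic solution of \eqref{e:main} driven by the restrictions of $\zeta$ and $W$ to $Q$. Put $u^L:=u^{Q_L(0)}$. We have
\begin{equation}\label{e:cancel}
\langle w,B(v,w)\rangle=0\qquad(v,w\in V_L).
\end{equation}
Hence $u^Q-\Gamma W$ solves an ordinary differential equation whose solutions do not explode, for every continuous path $W$. The field $u^Q$ is homogeneous, and it is centred because it has no zero mode.

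An \emph{equilibrium pair} is
\[
A_\gamma=(1-\gamma\curl)^{-1/2}\Pi,\qquad \Gamma_\gamma=\sqrt{2\nu}\,(-\Delta)^{1/2}A_\gamma,\qquad |\gamma|<1 .
\]
For such a pair $u^Q$ is stationary in time \cite{Lee,Kr}. Indeed, the law of $A_\gamma\zeta$ on $V_L$ has density proportional to $\exp(-\frac12\langle u,u-\gamma\curl u\rangle)$. The vector field $B(u,u)$ preserves volume, energy and helicity, and the remaining terms form an Ornstein--Uhlenbeck process with this invariant law.

\medskip
\noindent\textbf{Assumption (A1).} \emph{One of the following holds, with the positive constants $T_*(b)$ and $\delta_*(b,T)$ of Proposition~\ref{p:tail}.}
\begin{enumerate}
\item \emph{$T\le T_*(b)$.}
\item \emph{$T$ is arbitrary, and $\sup_k(|A-A_\gamma|+|\Gamma-\Gamma_\gamma|)\le\delta_*(b,T)$ for some equilibrium pair satisfying (A0).}
\end{enumerate}
In particular, equilibrium pairs satisfy (A1) for every $T$.

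\begin{definition}
A homogeneous solution on $[0,T]$ is a random field $v$, continuous in $L^2(\Omega)$, with the following properties: $(v,\zeta,W)$ is homogeneous, $v=\Pi v$, $\sup_{t\le T}\nn{v(t)}_4<\infty$, and the integrated form of \eqref{e:main} holds almost surely at each $(t,x)$.
\end{definition}

Under (A0), the Gaussian vector $Z=u^L(0,0)$ has variance bounded in terms of $b$. We fix $a=a(b)$ such that all these vectors satisfy
\begin{equation}\label{e:a}
\E\exp\big\{((|Z|+1)/a)^{4/3}\big\}\le2 .
\end{equation}
The bound to be propagated is
\begin{equation}\label{e:tail}
\E\exp\big\{(|u(t,0)|/a)^{4/3}\big\}\le4 .
\end{equation}

\subsection{The a priori estimate}

\begin{lemma}\label{l:stab}
Let $u=\Pi u$ and $v=\Pi v$ be random fields on $\T_L$, or a homogeneous pair on $\R^3$, defined for $t\le T'\le T$. Suppose that $u$ is homogeneous and satisfies \eqref{e:tail}, that $\nn{v(t)}_4\le N$ with $N\ge1$, and that $w=u-v$ solves
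\[
dw=\big(\nu\Delta w+B(u,u)-B(v,v)+r\big)dt+dM,
\]
where $M$ is zero or, if the fields are adapted, a martingale starting at $0$. If $\nn{w(0)}_2\le\delta$, $\nn{r(t)}_2\le\delta$ and $\frac{d}{dt}\nn{M}_2^2\le\delta^2$, then
\[
\sup_{t\le T'}\nn{w(t)}_2\lesssim\delta\exp\big\{C(\log(e+N/\delta))^{3/4}\big\}.
\]
\end{lemma}

\begin{proof}
Write $B(u,u)-B(v,v)=B(w,u)+B(v,w)$. The second term is orthogonal to $w$. On $\T_L$ this is \eqref{e:cancel}, and on $\R^3$ it follows from $\E\dv(v|w|^2)=0$. For $n\ge1$, \eqref{e:tail} gives
\[
\nn{B(w,u)}_2\le n\nn w_2+\nn w_4\,\nn{u\mathbf 1_{\{|u|>n\}}}_4\le n\nn w_2+CNe^{-cn^{4/3}}.
\]
The viscous term has a good sign. Therefore
\[
\tfrac{d}{dt}\nn w_2^2\le(2n+2)\nn w_2^2+2\delta^2+CN^2e^{-2cn^{4/3}} .
\]
Take $n=C(\log(e+N/\delta))^{3/4}$ and apply Gronwall's inequality.
\end{proof}

The next lemma is deterministic. Only the unperturbed solution is assumed to be under control.

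\begin{lemma}\label{l:resp}
Assume (A0). Let $\bar u$ solve \eqref{e:main} on $[0,T']\times\T_L$, $T'\le T$, with data $(\bar\zeta,\bar W)$. Suppose that, for some $M(t)\ge0$,
\begin{equation}\label{e:typ}
|\bar u(t,x)|\le M(t)+C_0(\log(e+|x|))^{3/4},\qquad\int_0^{T'}M(t)\,dt\le C_0 .
\end{equation}
Let $u$ be the solution with data $(\bar\zeta+h,\bar W+\int_0^\cdot g)$, where $\|h\|^2+\int_0^{T'}\|g\|^2dt\le\lambda^2$. If $\lambda\ge\lambda_0(b,T,C_0)$, then $|u(t,0)-\bar u(t,0)|\le\lambda^{9/8}$ for all $t\le T'$.
\end{lemma}

\begin{proof}
Put $m=\Pi\dv$ and
\[
R=\lambda^4,\qquad\rho(x)=R+|x|,\qquad\omega=(\rho/R)^{-\theta(t)},\qquad\theta(t)=\tfrac18+\tfrac t{8T}\le\tfrac14 .
\]
The difference $w=u-\bar u$ has $w(0)=Ah$ and solves
\[
\partial_tw=\nu\Delta w+B(\bar u,w)+B(w,\bar u)+B(w,w)+\Gamma g .
\]
We estimate $\frac12\frac d{dt}Y^2$, where $Y=\|\omega w\|$. The derivative of the weight contributes
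\begin{equation}\label{e:good}
-\frac1{8T}\int\log(\rho/R)\,\omega^2|w|^2 .
\end{equation}
The viscous term is at most $\nu\int|\nabla\omega|^2|w|^2\lesssim Y^2$, and the forcing term is at most $b\|g\|Y$.

\textbf{Step 1. The linear terms.}
For $j\ge0$ let
\[
S_j=\{2^jR\le\rho<2^{j+1}R\},\qquad Y_j=\|\mathbf 1_{S_j}\omega w\|,\qquad U_j=M(t)+(\log(2^jR))^{3/4}.
\]
Lemma~\ref{l:off} gives $\|\mathbf 1_{S_i}m\mathbf 1_{S_j}\|_{\rm op}\lesssim2^{-|i-j|/2}$. Between $S_i$ and $S_j$ the weight changes by a factor $O(2^{|i-j|/4})$, and $U_j\lesssim(1+|i-j|)U_i$. Hence
\begin{align*}
|\langle\omega^2w,B(\bar u,w)+B(w,\bar u)\rangle|
&\lesssim\sum_{i,j}2^{-|i-j|/4}U_jY_iY_j\lesssim\sum_jU_jY_j^2\\
&\lesssim\big(M(t)+(\log R)^{3/4}\big)Y^2+\int(\log(\rho/R))^{3/4}\omega^2|w|^2 .
\end{align*}
Since $Cs^{3/4}-s/(8T)$ is bounded above for $s\ge0$, the last integral is absorbed by \eqref{e:good}, at the cost of $CY^2$.

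\textbf{Step 2. The quadratic term.}
Since $m^*w=-\nabla w$ and $\dv w=0$,
\begin{equation}\label{e:cubic}
\langle\omega^2w,B(w,w)\rangle=-\frac12\int|w|^2\,w\cdot\nabla\omega^2-\big\langle[m^*,\omega^2]w,\,w\otimes w\big\rangle .
\end{equation}
By \eqref{e:band}, $\omega|w|\lesssim Y$ pointwise. Also $|\nabla\omega^2|\le\omega^2/\rho\le\omega^3/R$. So the first term is $O(R^{-1}Y^3)$. For the second, distinguishing $s\le\frac12$ and $s>\frac12$, we find
\[
\frac{|\omega^2(x)-\omega^2(y)|}{\omega(x)}\lesssim\min(s,s^{1/4}),\qquad s=\frac{|x-y|}{\rho(y)} .
\]
By Lemma~\ref{l:off}, the kernel $K$ of $m$ satisfies $\int_{|z|\ge r}|K|^2\lesssim1/r$. The Cauchy--Schwarz inequality and a dyadic sum over $|x-y|$ give
\[
\big|[m^*,\omega^2]w(y)\big|\lesssim\rho(y)^{-1/2}\,Y\le R^{-1/2}\omega^2(y)\,Y ,
\]
where the last step uses $2\theta\le\frac12$. Thus \eqref{e:cubic} is $O(R^{-1/2}Y^3)$.

\textbf{Step 3.}
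As long as $Y\le R^{1/2}=\lambda^2$, we have shown that
\[
Y'\le C\big(M(t)+(\log\lambda)^{3/4}\big)Y+b\|g\|,\qquad Y(0)\le b\lambda .
\]
This gives $Y\lesssim\lambda\exp\{C(\log\lambda)^{3/4}\}$. For large $\lambda$, the level $\lambda^2$ is therefore never reached. The lemma follows from $|w(t,0)|\lesssim Y$.
\end{proof}

\begin{proposition}\label{p:tail}
There are $T_*(b)>0$ and $\delta_*(b,T)>0$ such that, under (A0) and (A1), $u^L$ satisfies \eqref{e:tail} for all $t\le T$ and all $L$.
\end{proposition}

\begin{proof}
Write $u=u^L$, and let $\psi(t)$ be the left side of \eqref{e:tail}. For fixed $L$, the process $(1+\|u\|^2)^{1/2}$ has drift bounded above and bounded diffusion coefficient, by \eqref{e:cancel} and It\^o's formula. So it has Gaussian tails, and $\psi$ is continuous. Since $\psi(0)\le2$, it suffices to prove that $\psi\le4$ on $[0,T']$ implies $\psi(T')\le3$. In case (1) we use the constants corresponding to $T=1$, and take $T_*\le1$.

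For $j\in\mathbb Z^3$ let $X_j(t)=\sup_{|x-j|\le1}|u(t,x)|$. By \eqref{e:band}, Jensen's inequality and homogeneity,
\begin{equation}\label{e:local}
\E\exp\{cX_j(t)^{4/3}\}\le4,\qquad t\le T' .
\end{equation}
For a large constant $C$, the variable $M(t)=\sum_j\big(X_j(t)-C(\log(e+|j|))^{3/4}\big)_+$ therefore has bounded mean. By Markov's inequality there is $C_0=C_0(b,T)$ such that the event
\[
\mathcal E=\{u\text{ satisfies \eqref{e:typ}, and }|u(T',0)|\le C_0\}
\]
has probability at least $\frac12$. Borell's inequality and Lemma~\ref{l:resp} now give
\[
\PP\big(|u(T',0)|>C_0+\lambda^{9/8}\big)\le e^{-\lambda^2/2},\qquad\lambda\ge\lambda_0 .
\]
Because $\frac98\cdot\frac43<2$, it follows that $\E\exp\{2(|u(T',0)|/a)^{4/3}\}\le C_1(b,T)$. Let $Z$ satisfy \eqref{e:a}. Splitting according to whether $|u(T',0)-Z|\le1$, we obtain
\begin{equation}\label{e:close}
\psi(T')\le2+C_1^{1/2}\,\|u(T',0)-Z\|_{L^2(\Omega)} .
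\end{equation}

In case (1), take $Z=u(0,0)$. Since $\nn{B(u,u)}_2\le\nn u_4^2\lesssim1$ on $[0,T']$, the norm in \eqref{e:close} is $O(\sqrt{T_*})$. In case (2), take $Z=v(T',0)$, where $v$ is the equilibrium solution with the same $\zeta$ and $W$. This vector satisfies \eqref{e:a} by stationarity. By Lemma~\ref{l:stab}, the norm in \eqref{e:close} tends to $0$ with $\delta_*$, uniformly in $L$. In both cases $\psi(T')\le3$, once $T_*$ or $\delta_*$ is small enough.
\end{proof}

\subsection{The existence}
We assume (A0) and (A1) for the rest of this section. The first lemma shows that little of the spectrum lies near the discontinuity of $\Pi$.

\begin{lemma}\label{l:fluct}
Let $u=u^L$ and $F=u\otimes u-\E[u\otimes u]$. For $t\le T$, $2\le p<\infty$ and deterministic $\varphi$,
\begin{gather}
\E\exp\Big\{p\int_0^T\|u(s)\|_\infty ds\Big\}+\E\|u(t)\|_\infty^p\lesssim L^\kappa,\label{e:sup}\\
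\|\langle u(t),\varphi\rangle\|_{L^p(\Omega)}\lesssim L^\kappa\|\varphi\|,\qquad
\|\langle F(t),\varphi\rangle\|_{L^p(\Omega)}\lesssim L^\kappa\|\varphi\| .\label{e:cov}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:local}, $\E\exp\{c\|u(s)\|_\infty^{4/3}\}\lesssim L^3$. For any $q$ we have $qX\le\kappa cX^{4/3}+C_{q,\kappa}$, so $\E e^{q\|u(s)\|_\infty}\lesssim L^{3\kappa}$. Jensen's inequality in $s$ gives \eqref{e:sup}.

The derivative $J$ of $u$ in a Cameron--Martin direction $(h,g)$ solves
\[
\partial_tJ=\nu\Delta J+B(u,J)+B(J,u)+\Gamma g,\qquad J(0)=Ah .
\]
By \eqref{e:cancel}, $\|J(t)\|\lesssim\exp\int_0^T\|u\|_\infty ds$ for every unit direction. The Poincar\'e inequality and \eqref{e:sup} give \eqref{e:cov}.
\end{proof}

\begin{lemma}\label{l:comp}
Let $Q\subset Q'$ be cubes of sides $L$ and $L'\le8L$. Then
\[
\sup_{t\le T}\ L^{-3}\int_Q\E|u^Q(t,x)-u^{Q'}(t,x)|^2dx\lesssim L^{-1+\kappa}.
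\]
\end{lemma}

\begin{proof}
Write $u'=u^{Q'}$ and $F'=u'\otimes u'-\E[u'\otimes u']$. Let $\cR$ be restriction from $Q'$ to $Q$. For a multiplier $m$, put $[m]=m\cR-\cR m$, where each $m$ acts on the appropriate torus. By \eqref{e:cov}, the covariance operators of $u'$ and $F'$ have norm $O(L^\kappa)$. So Lemma~\ref{l:HS} gives, for admissible $m$,
\begin{equation}\label{e:err}
\nn{[m]\zeta}_2+\nn{[m]u'}_2+\nn{[m]F'}_2\lesssim L^{-1/2+\kappa}.
\end{equation}

Let $v=\Pi\cR u'$, so that $v-\cR u'=[\Pi]u'$. Point evaluation on $V_L$ has bounded norm. Hence \eqref{e:cov} gives $\nn v_p\lesssim L^\kappa$ for every $p$. Interpolate this bound with \eqref{e:err}, and apply H\"older's inequality with one exponent close to $2$. This yields
\[
\nn{v\otimes v-\cR u'\otimes\cR u'}_2\lesssim L^{-1/2+\kappa}.
\]
Applying $\Pi\cR$ to the equation for $u'$, we get
\[
dv=\big(\nu\Delta v+B(v,v)-r\big)dt+\Gamma\cR\,dW-\Pi[\Gamma]\,dW,\qquad v(0)=A\cR\zeta-\Pi[A]\zeta,
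\]
where
\[
r=\nu\Pi[\Delta\Pi]u'-\Pi[\Pi\dv]F'+B(v,v)-B(\cR u',\cR u').
\]
Lemma~\ref{l:stab} applies to $u^Q$ and $v$, with $\delta=CL^{-1/2+\kappa}$ and $N=CL^\kappa$. Its exponential factor is $O(L^\kappa)$. Together with the bound on $v-\cR u'$, this proves the lemma.
\end{proof}

\begin{theorem}\label{t:ex}
Assume (A0) and (A1). Then \eqref{e:main} has a homogeneous solution $u$ on $[0,T]$ satisfying \eqref{e:tail}. The field $u(t)$ is a translation-equivariant function of $\zeta$ and $W|_{[0,t]}$. For every $\kappa>0$,
\begin{equation}\label{e:rate}
\sup_{t\le T}\ \sup_{x\in Q_{L/2}(0)}\|u^L(t,x)-u(t,x)\|_{L^2(\Omega)}\le C_{b,T,\kappa}\,L^{-1/2+\kappa}.
\end{equation}
For an equilibrium pair, $u$ is defined for all $t\ge0$ and is stationary in time.
\end{theorem}

\begin{proof}
\textbf{Step 1. Convergence.}
Fix $x$, and let $Q'\supset Q_{2L}(x)$ have side at most $8L$. Translations of the torus $Q'$ preserve the law of the noises. Therefore, for $Q_L(y)\subset Q'$ and $z\in Q_L(y)$, the number $\E|u^{Q_L(y)}(t,z)-u^{Q'}(t,z)|^2$ depends only on $z-y$. So we may average over $y$ instead of $z$ in Lemma~\ref{l:comp}:
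\[
L^{-3}\int_{Q_L(x)}\E|u^{Q_L(y)}(t,x)-u^{Q'}(t,x)|^2dy\lesssim L^{-1+\kappa}.
\]
If $Q''$ is a second cube with the same properties, the triangle inequality gives
\begin{equation}\label{e:cauchy}
\|u^{Q'}(t,x)-u^{Q''}(t,x)\|_{L^2(\Omega)}\lesssim L^{-1/2+\kappa}.
\end{equation}
Summing over dyadic sizes shows that $u(t,x):=\lim_{L\to\infty}u^{Q_L(x)}(t,x)$ exists in $L^2(\Omega)$, uniformly in $t$. One more use of \eqref{e:cauchy} gives \eqref{e:rate}. Equivariance, continuity in $L^2(\Omega)$ and, in equilibrium, stationarity pass to the limit. So does \eqref{e:tail}, by Fatou's lemma.

\textbf{Step 2. The equation.}
Let $m=\Pi\dv$. Replace the indicator in its symbol by a cutoff that is smooth at scale $\varepsilon$, equals $1$ on $\{2\varepsilon\le|k|\le1\}$, and vanishes outside $\{\varepsilon\le|k|\le1+\varepsilon\}$. The resulting symbols $m_\varepsilon$ converge to $m$ boundedly and at every point. Their kernels satisfy $\int(1+|x|)|K_\varepsilon|\lesssim\varepsilon^{-C}$. Take $\varepsilon=L^{-\sigma}$ with a small $\sigma>0$.

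By \eqref{e:rate}, \eqref{e:tail} and interpolation, $u^L\otimes u^L-u\otimes u$ is $O(L^{-1/5})$ in $L^2(\Omega)$ on $Q_{L/2}(0)$, and it is $O(1)$ elsewhere. Hence, for fixed $x$,
\[
\|m_\varepsilon(u^L\otimes u^L-u\otimes u)(t,x)\|_{L^2(\Omega)}\lesssim\varepsilon^{-C}L^{-1/5}\longrightarrow0 .
\]
The symbols $m$ and $m_\varepsilon$ differ at $O(\varepsilon L^3)$ lattice points, and both vanish at $0$. So \eqref{e:cov} gives $\nn{(m-m_\varepsilon)(u^L\otimes u^L)}_2^2\lesssim\varepsilon L^\kappa\to0$. Finally, $\nn{(m-m_\varepsilon)(u\otimes u)}_2\to0$, by dominated convergence for the spectral measure of $u\otimes u$. Thus $B(u^L,u^L)(t,x)\to B(u,u)(t,x)$ in $L^2(\Omega)$, boundedly in $t$.

The same argument gives $\Pi u=u$ and $\Delta u^L\to\Delta u$. The Gaussian terms $A\zeta$ and $\Gamma W$ also converge. This is clear for smooth symbols, and the error made in smoothing a symbol is a Riemann sum for the squared $L^2$ distance between the symbols. We can therefore pass to the limit in the integrated equation.
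\end{proof}

\begin{remark}
The exponent in \eqref{e:rate} cannot be improved. For $A=\Pi$, the kernel of $A$ has squared $L^2$ norm of order $1/L$ outside $Q_L(0)$. So no function of the noise in $Q_L(0)$ approximates $u(0,0)$ to better than $cL^{-1/2}$.
\end{remark}

\subsection{The uniqueness}

\begin{theorem}\label{t:un}
Assume (A0) and (A1). Every homogeneous solution $v$ on $[0,T]$, on any extension of the probability space, coincides with the solution $u$ of Theorem~\ref{t:ex}.
\end{theorem}

\begin{proof}
Since $u$ is an equivariant function of $(\zeta,W)$, the pair $(u,v)$ is homogeneous. Lemma~\ref{l:stab} applies with $r=0$, $M=0$ and every $\delta>0$. Its bound tends to $0$ with $\delta$.
\end{proof}

\section{Applications}

\subsection{The thermodynamic limit of correlation functions}\label{s:corr}

\begin{corollary}
Assume (A0) and (A1). For $t_1,\dots,t_n\le T$ and $x_1,\dots,x_n\in Q_{L/2}(0)$,
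\[
\Big|\E\bigotimes_{j=1}^nu^L(t_j,x_j)-\E\bigotimes_{j=1}^nu(t_j,x_j)\Big|\le C_{b,T,n,\kappa}\,L^{-1/2+\kappa}.
\]
\end{corollary}

\begin{proof}
Replace one factor at a time. Bound the difference by \eqref{e:rate}, and the product of the other factors in $L^2(\Omega)$ by \eqref{e:tail}.
\end{proof}

\subsection{The Liouville operator in absolute equilibrium}\label{s:liou}
Let $\nu=0$, $\Gamma=0$ and $A=A_\gamma$. Let $\mu$ be the law of $A\zeta$ on $C(\R^3;\R^3)$. The operator $A$ is self-adjoint and invertible on $H=\Pi L^2(\R^3)$. We identify $L^2(\mu)$ with the Fock space over $H$, and denote the number operator by $\cN$.

We first check that $u(t)$ is a function of $u(0)$ alone. Let $\zeta'$ be an independent copy of $\zeta$. The solutions built from $\zeta$ and from $\Pi\zeta+(1-\Pi)\zeta'$ form a homogeneous pair with the same initial value, so they coincide by Lemma~\ref{l:stab}. They are also conditionally independent given $\Pi\zeta$. Hence $u(t)=\Phi_t(u(0))$ for a measurable map $\Phi_t$ preserving $\mu$. Put $\Phi_{-t}(u)=-\Phi_t(-u)$. Lemma~\ref{l:stab}, used forwards and backwards in time, gives $\Phi_{t+s}=\Phi_t\circ\Phi_s$ almost everywhere. Thus $U_tF=F\circ\Phi_t$ is a unitary group.

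Let $\cP$ be the algebra of polynomials in finitely many values $u(x_1),\dots,u(x_n)$. The Liouville operator is
\[
\cL F=\sum_j\frac{\partial F}{\partial u(x_j)}\cdot B(u,u)(x_j),\qquad F\in\cP .
\]
By the equation, $U_tF-F=\int_0^tU_s\cL F\,ds$. So $U_t$ is strongly continuous, and its generator $\cG$ extends $\cL$. The following bound is of the type used in \cite{GP}.

\begin{lemma}\label{l:fock}
For $F\in\cP$, $\|\cL F\|_{L^2(\mu)}\lesssim\|(1+\cN)^{3/2}F\|_{L^2(\mu)}$.
\end{lemma}

\begin{proof}
Consider the trilinear form on $H$
\[
\beta(f,g,h)=\langle A^{-1}f,B(Ag,Ah)\rangle=\int(Ag\cdot\nabla A^{-1}f)\cdot Ah .
\]
If $\Psi(x,y)$ has spectrum in the unit ball in $y$, then $|\Psi(x,x)|^2\lesssim\int|\Psi(x,y)|^2dy$. Therefore $\beta$ defines a bounded map $H\otimes H\to H$ from any two of its arguments to the third. Moreover, $\beta(f,f,f)=\langle v-\gamma\curl v,B(v,v)\rangle=0$ for $v=Af$. So the full symmetrization of $\beta$ vanishes.

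Choose an orthonormal basis of $H$ in which $F$ depends on finitely many coordinates. Let $\partial_i$ and $\partial_i^*$ be the annihilation and creation operators. The variable $B(u,u)(x)$ is centred and lies in the second chaos, so
\[
\cL F=\sum_{i,j,l}\beta_{ijl}\big(\partial_j^*\partial_l^*+\partial_j^*\partial_l+\partial_l^*\partial_j+\partial_j\partial_l\big)\partial_iF .
\]
The sum containing $\partial_j\partial_l\partial_i$ is zero by symmetry. On the $n$-th chaos, each of the other three sums applies a bounded map to one or two tensor factors and then symmetrizes, with a combinatorial factor $O((1+n)^{3/2})$.
\end{proof}

\begin{lemma}\label{l:smooth}
If $F\in\cP$, then $U_tF\in\Dom(\cN^k)$ for all $t\in\R$ and $k\ge1$.
\end{lemma}

\begin{proof}
By time reversal we may take $t\ge0$. View $J_k=D^ku^L(t)$ as a linear map from the Hilbert tensor power $L^2(\T_L)^{\otimes k}$ to $V_L$. It solves the linearized equation, with a source that is a finite sum of terms $B\circ(J_i\otimes J_{k-i})$, $0<i<k$, up to permutations of the factors. As in Lemma~\ref{l:fock}, $B:V_L\otimes V_L\to V_L$ is bounded uniformly in $L$. By induction,
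\[
\|J_k\|_{\rm op}\lesssim\exp\Big\{C_k\int_0^t\|u^L\|_\infty ds\Big\}.
\]
Point evaluation on $V_L$ is bounded, so the Hilbert--Schmidt norm of $D^ku^L(t,x)$ satisfies the same estimate.

Put $F_L=F(u^L(t))$. We work in the Fock space of $\zeta$, in which $L^2(\mu)$ reduces $\cN$. By \eqref{e:sup} and the chain rule, $\|\cN^{2k}F_L\|_{L^2}\lesssim L^\kappa$. By \eqref{e:rate} and interpolation, $\|F_L-U_tF\|_{L^2}\lesssim L^{-1/5}$. Hence
\[
\|\cN^k(F_{2L}-F_L)\|_{L^2}^2\le\|F_{2L}-F_L\|_{L^2}\,\|\cN^{2k}(F_{2L}-F_L)\|_{L^2}\lesssim L^{-1/5+\kappa}.
\]
Along dyadic $L$, the sequence $F_L$ therefore converges to $U_tF$ in $\Dom(\cN^k)$.
\end{proof}

\begin{theorem}\label{t:liou}
\emph{(i)} The operator $\cL$ is essentially skew-adjoint on $\cP$, and its closure is $\cG$.

\emph{(ii)} Let $(v(t))_{t\le T}$ be a measurable process whose one-time laws have densities with respect to $\mu$ that are bounded in $L^2(\mu)$. Suppose that for each $x$, almost surely,
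\[
v(t,x)=v(0,x)+\int_0^tB(v(s),v(s))(x)\,ds,\qquad t\le T,
\]
where $B(\cdot,\cdot)(x)$ is understood as an element of $L^2(\mu)$. Then $v(t)=\Phi_t(v(0))$ almost surely, for each $t$. No homogeneity is assumed.
\end{theorem}

\begin{proof}
(i) The variables $u(x)$ span a dense subspace of the first chaos, so $\cP$ is a core for $\cN^{3/2}$. By Lemma~\ref{l:fock}, the domain of $\overline\cL\subset\cG$ contains $\Dom(\cN^{3/2})$. By Lemma~\ref{l:smooth}, it then contains the span of $\bigcup_tU_t\cP$. A dense subspace of the domain of a generator that is invariant under the group is a core \cite[Theorem X.49]{RS}. Thus $\overline\cL=\cG$.

(ii) The maps $F\mapsto F(v(r))$ are bounded from $L^2(\mu)$ to $L^1(\Omega)$, uniformly in $r$. The identity
\[
F(v(s'))-F(v(s))=\int_s^{s'}\cG F(v(r))\,dr
\]
holds on $\cP$ by the chain rule, and extends to $\Dom(\cG)$ by (i). By density, it also shows that $(r,F)\mapsto F(v(r))$ is continuous from $[0,T]\times L^2(\mu)$ to $L^1(\Omega)$. For $F\in\cP$ and a partition $(s_i)$ of $[0,t]$, we obtain
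\[
F(v(t))-U_tF(v(0))=\sum_i\int_{s_i}^{s_{i+1}}\big(U_{t-s_{i+1}}\cG F(v(r))-U_{t-r}\cG F(v(s_i))\big)\,dr .
\]
By uniform continuity, the right side tends to $0$ in $L^1(\Omega)$ with the mesh. Taking for $F$ the components of $u(x)$, $x\in\mathbb Q^3$, finishes the proof.
\end{proof}

\appendix
\section{Two estimates for discontinuous multipliers}\label{s:app}

\begin{lemma}\label{l:off}
Let $m$ be $\Pi\dv$ or its adjoint on $\T_L$, with kernel $K$. For $s\ge4r>0$,
\[
\int_{|x|\ge s}|K|^2\lesssim\frac1s,\qquad\big\|\mathbf 1_{\{|x|\ge s\}}\,m\,\mathbf 1_{\{|x|\le r\}}\big\|_{\rm op}\lesssim\Big(\frac rs\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
If $|x|\ge s$, some coordinate has modulus at least $s/\sqrt3$. So it suffices to treat the sets $\{|x_1|\ge s/\sqrt3\}$ and $\{|x_1|\le r\}$. Take Fourier series in $(x_2,x_3)$. For fixed $(k_2,k_3)$, the symbol has uniformly bounded variation in $k_1$. Summation by parts bounds the one-dimensional kernel by $C/|x_1|$. Only $O(L^2)$ pairs $(k_2,k_3)$ contribute, so Plancherel's identity gives the first estimate. Between the two sets, each one-dimensional operator has Hilbert--Schmidt norm $O((r/s)^{1/2})$. This gives the second.
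\end{proof}

\begin{lemma}\label{l:HS}
Let $Q\subset Q'$ have sides $L\le L'$, let $\cR:L^2(Q')\to L^2(Q)$ be the restriction, and let $m$ be admissible. Then $\|m\cR-\cR m\|_{\rm HS}^2\lesssim L^2\log L$.
\end{lemma}

\begin{proof}
Let $k\in\frac{2\pi}L\mathbb Z^3$ and $p\in\frac{2\pi}{L'}\mathbb Z^3$ index the two Fourier bases. The squared norm is
\[
\sum_{k,p}|m(k)-m(p)|^2q(k,p),\qquad q(k,p)=\Big(\frac L{L'}\Big)^3\prod_{j=1}^3\frac{\sin^2(L(k_j-p_j)/2)}{(L(k_j-p_j)/2)^2}.
\]
By Parseval's identity in each coordinate, $\sum_pq=1$ and $\sum_kq=(L/L')^3$. In either sum, the terms with $|k-p|>s$ make up a fraction $O(1/(Ls))$.

The terms with $|k|>2$ vanish unless $|p|\le1$. They contribute $O(L'^3\cdot(L/L')^3/L)=O(L^2)$.

For $|k|\le2$, let $d(k)$ be the distance from $k$ to $\{0\}\cup\{|k|=1\}$. Then $|m(k)-m(p)|\lesssim\min(1,|k-p|/d(k))$. The sum over $p$ is therefore $O(\min(1,1/(Ld(k))))$. For $s\ge1/L$, there are $O(sL^3)$ such points $k$ with $d(k)\le s$. Summing over dyadic $s$ gives $O(L^2\log L)$.
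\end{proof}

\end{document}
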